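\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\title{\large{\textbf{A SHORT PROOF OF THE CANONICAL NEIGHBORHOOD THEOREM FOR PINCHED MEAN CURVATURE FLOW}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Naff's canonical neighborhood theorem for closed $n$-dimensional solutions of mean curvature flow in $\mathbb{R}^N$, $n \geq 5$, with $|A|^2 < \min\{\frac{3(n+1)}{2n(n+2)}, \frac{1}{n-2}\}|H|^2$. The main step uses only the concavity of the width of the plane sections of a convex hypersurface.
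\end{abstract}

\section{Introduction}

In this paper, we revisit the description of high curvature regions in quadratically pinched mean curvature flow of arbitrary codimension. Andrews and Baker \cite{AB10} found that the flow preserves the inequality $|A|^2 < c|H|^2$ for $c \leq \frac{4}{3n}$. Nguyen \cite{Ngu18} then carried the derivative and cylindrical estimates of Huisken and Sinestrari \cite{HS09} over to this setting (see also the paper of Lynch and Nguyen \cite{LN20} on surgery, which supersedes \cite{Ngu18}). Naff showed that blow-up limits have codimension one \cite{Naf22} and are noncollapsed \cite{Naf19}. In \cite{Naf20}, he combined these results to prove the following theorem.

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n \geq 5$, and let $F : M \times [0,T) \to \mathbb{R}^N$ be a mean curvature flow whose initial immersion $F_0$ satisfies $|A|^2 < \tilde c_2 |H|^2$, where $\tilde c_2 := \min\{\frac{3(n+1)}{2n(n+2)}, \frac{1}{n-2}\}$. For all $\varepsilon_0, K_0 > 0$ there is a number $\hat r = \hat r(F_0, \varepsilon_0, K_0) > 0$ such that, whenever $Q_0 := |H|(p_0,t_0) \geq \hat r^{-1}$, the flow is $\varepsilon_0$-close to an ancient model solution in $B_{g(t_0)}(p_0, K_0Q_0^{-1}) \times [t_0 - K_0Q_0^{-2}, t_0]$.
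\end{theorem}

The terms are those of \cite{Naf20} and are recalled in Definitions \ref{model} and \ref{close}. The statement there is for small $\varepsilon_0$ and large $K_0$. We will not need to restrict the parameters.

Naff's proof adapts the induction on scales of Perelman \cite{Per02}, in the form given by Brendle \cite{Bre19}. It starts from the structure theory of ancient solutions in \cite{Naf19}. To bound the curvature at bounded distance, it foliates a horn by constant mean curvature spheres and blows the horn up to a cone. To make the limit ancient, it uses Hamilton's Harnack inequality and a distance distortion estimate. To our knowledge this has remained the standard argument. For instance, Chow's recent theorem for tensorial pinching \cite{Cho26} appeals to it.

Our purpose is to prove Theorem \ref{main} without any of these tools. We keep the a priori estimates from which \cite{Naf20} begins, and make three observations.
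\begin{enumerate}
\item The metrics $|H|^2g$ have uniformly bounded geometry. So any sequence of blow-ups has a limit at time zero which is complete for $|H|^2g$, and no point-picking is needed.
\item This limit has bounded curvature. Otherwise it contains arbitrarily small necks, and these are incompatible with the concavity of the width of its plane sections.
\item To continue the limit backwards past a given time, it is enough to control the curvature at one point at that time. The maximum principle provides such a point.
\end{enumerate}
Noncollapsing then follows in a few lines from convexity and the gradient estimate.

Several ingredients are borrowed. Kleiner and Lott \cite{KL17} take limits of Ricci flows in a metric weighted by curvature. Sweeping out a locally convex hypersurface by parallel hyperplanes is the classical way to prove global convexity \cite{vH52}. Finding necks by bounding the turning of the normal along a curve comes from Theorem 7.14 of \cite{HS09} and the proof of it in \cite{Naf19}, and the exclusion of small necks is in the spirit of \cite{Per02}. The point in the third observation is chosen as in \cite{Naf20}. What we add is the curvature bound for a limit not yet known to be complete (Proposition \ref{bounded}), and the way it replaces the rest of the argument.

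Section \ref{prelims} collects the definitions and the quoted results, and Section \ref{proof} contains the proof. The routine compactness arguments are in the Appendix.

\section{Preliminaries}\label{prelims}

From now on, $\vec H$ is the mean curvature vector and $H = |\vec H|$. We put $\nu := -\vec H/H$ and $h := -\langle A, \nu\rangle$, and write $\hat A := A + h\nu$ for the part of $A$ orthogonal to $\vec H$. The eigenvalues of $h$ are $\lambda_1 \leq \dots \leq \lambda_n$. On a convex hypersurface, $\nu$ is the outward normal and $h = \langle d\nu, dF \rangle \geq 0$.

\begin{definition}\label{model}
An ancient model solution is a mean curvature flow $\bar F : \bar M \times (-\infty, 0] \to \mathbb{R}^N$ of connected, complete, nonflat hypersurfaces of a fixed affine $(n+1)$-plane, which is uniformly two-convex and noncollapsed. The first condition means that $(\lambda_1 + \lambda_2)/H$ has a positive lower bound. The second means that, for some $\alpha > 0$, each time slice bounds a domain and is touched at each point by an interior and an exterior ball of radius $\alpha/H$.
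\end{definition}

\begin{definition}\label{close}
Let $\tilde F(x,t) := Q_0F(x, t_0 + Q_0^{-2}t)$, with induced metrics $\tilde g(t)$. The conclusion of Theorem \ref{main} means that $\tilde F$ is defined for $t \in [-K_0, 0]$ and that there exist:
\begin{itemize}
\item an ancient model solution $\bar F$, with metric $\bar g$ at time zero, and a point $\bar p$ with $H(\bar p, 0) = 1$;
\item a smooth relatively compact domain $V \supset B_{\bar g}(\bar p, K_0)$ in $\bar M$;
\item a diffeomorphism $\Phi : V \to \Phi(V) \subset M$ with $\Phi(\bar p) = p_0$ and $\Phi(V) \supset B_{\tilde g(0)}(p_0, K_0)$,
\end{itemize}
such that
\[
\sup_{V \times [-K_0, 0]} \; \sum_{m=0}^{[1/\varepsilon_0]} \big|\bar\nabla^m\big(\tilde F(\cdot, t) \circ \Phi - \bar F(\cdot, t)\big)\big|^2_{\bar g} < \varepsilon_0^2.
\]
\end{definition}

We quote three a priori estimates. Each is proved by the maximum principle, and each applies because $\tilde c_2 \leq \min\{\frac{4}{3n}, \frac{3(n+1)}{2n(n+2)}\}$.

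\begin{theorem}\label{apriori}
For the flow in Theorem \ref{main}, there are positive constants $c < \tilde c_2$, $\delta$, $\sigma$ and $C$, depending on $F_0$, such that on $M \times [0,T)$:
\begin{enumerate}
\item[(a)] $|A|^2 + \delta \leq cH^2$ \textup{(\cite[Theorem 2]{AB10})};
\item[(b)] $|\nabla A|^2 \leq C(|A|^4 + 1)$ and $|\nabla^2 A|^2 \leq C(|A|^6 + 1)$ \textup{(\cite[Theorems 3.1 and 3.2]{Ngu18}; see also \cite[Section 4]{LN20})};
\item[(c)] $|\hat A|^2 \leq CH^{2-\sigma}$ \textup{(\cite[Theorem 1.1]{Naf22})}.
\end{enumerate}
\end{theorem}

By (a), we have $|A| < H$ and $H$ has a positive lower bound. So (b) and the equation $\partial_t^\perp \vec H = \Delta \vec H + \langle A_{pq}, \vec H\rangle A_{pq}$ give a constant $\eta \geq 1$ with
\begin{equation}\label{first}
|\nabla A| \leq \eta H^2, \qquad |\nabla H^{-1}| \leq \eta, \qquad |\partial_t H^{-2}| \leq \eta.
\end{equation}
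Thus $H$ is comparable to $H(x,t)$ on a parabolic neighborhood of $(x,t)$ of size proportional to $H(x,t)^{-1}$, and the standard interior estimates yield
\begin{equation}\label{higher}
|\nabla^k A| \leq C_k H^{k+1} \qquad (k \geq 0).
\end{equation}
These inequalities are scale invariant, so they hold on all the rescalings and limits below.

We will also use two classical facts about a complete connected hypersurface $X$ immersed in $\mathbb{R}^{n+1}$. If $\nabla A = 0$, then $X$ covers a standard $S^k \times \mathbb{R}^{n-k}$ \cite{Law69}. If the sectional curvature of $X$ is nonnegative and not identically zero, then $X$ is embedded as the boundary of a closed convex set with interior (Sacksteder's theorem \cite{Sac60}).

\section{Proof of Theorem 1.1}\label{proof}

A \textit{blow-up sequence} is a sequence of points $(p_j, t_j)$ with $Q_j := H(p_j,t_j) \to \infty$. Then $t_j \to T$, and the rescaled flows
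\[
F_j(x,t) := Q_j\big(F(x, t_j + Q_j^{-2}t) - F(p_j,t_j)\big), \qquad t \in [-Q_j^2t_j, 0],
\]
are defined on intervals exhausting $(-\infty, 0]$. We denote their metrics and mean curvatures by $g_j(t)$ and $H_j$. We will show that a subsequence of the $F_j$ always converges to an ancient model solution. Proposition \ref{bounded} deals with time zero, and Lemma \ref{ancient} with negative times.

We start by taking a limit in the metrics $H_j^2g_j(0)$. The proof of the following lemma is in the Appendix.

\begin{lemma}[compactness]\label{compact}
After passing to a subsequence, there are a connected pointed manifold $(X,p)$, an exhaustion of $X$ by open sets $U_j$, and embeddings $\phi_j : U_j \to M$ with $\phi_j(p) = p_j$, such that $F_j(\phi_j(\cdot), 0)$ converges in $C^\infty_{\mathrm{loc}}$ to an immersion $F_\infty : X \to \mathbb{R}^N$. On $X$ we have $H > 0$, and the metric $\hat g := H^2g$ is complete. We call $X$ a \emph{limit slice}. Moreover:
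\begin{enumerate}
\item[(a)] If $V \subset X$ is open and the functions $H_j(\phi_j(\cdot), \cdot)$ are uniformly bounded for large $j$ on each compact subset of $V \times [-\tau, 0]$, then a subsequence of $F_j(\phi_j(\cdot), \cdot)$ converges there smoothly to a mean curvature flow with $H > 0$. We call this a \emph{limit flow}.
\item[(b)] For any points $x_i \in X$, a subsequence of the immersions $H(x_i)(F_\infty - F_\infty(x_i))$, based at $x_i$, converges in the same sense to a limit slice.
\end{enumerate}
\end{lemma}

Note that $F_\infty(p) = 0$ and $H(p) = 1$. By \eqref{first}, the function $\log H$ is $\eta$-Lipschitz with respect to $\hat g$, and (a) applies near every point of $X$ for small $\tau$.

The next lemma is known. Its first part is due to Naff \cite{Naf22} (see also \cite{Cho26}). The rest is Nguyen's cylindrical estimate and neck detection \cite{Ngu18}, whose proof follows White \cite{Whi03}. We include the argument since it is short.

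\begin{lemma}[local structure of limits]\label{local}
Every limit slice, and every connected limit flow, lies in an affine $(n+1)$-plane and satisfies
\[
\lambda_1 \geq 0, \qquad \lambda_1 + \lambda_2 \geq \Big(1 - \sqrt{\tfrac{n-2}{n-1}}\Big)H.
\]
A limit slice on which $\lambda_1$ vanishes at some point is a round cylinder $S^{n-1} \times \mathbb{R}$.
\end{lemma}

\begin{proof}
Theorem \ref{apriori}(c) gives $\hat A = 0$ in the limit, so the Codazzi equation implies $h_{jk}\nabla^\perp_i\nu = h_{ik}\nabla_j^\perp\nu$. As $|h| < H$, the rank of $h$ is at least two, and hence $\nabla^\perp\nu = 0$. The evolution equation of $\vec H$ then gives $\partial_t^\perp\nu = 0$. It follows that the span of $\nu$ and the tangent space is constant in space and time. Since it contains all first derivatives of $F_\infty$, the limit lies in a translate of it.

Let $\beta$ be the larger of $\frac{1}{n-1}$ and $\limsup_{H \to \infty}|A|^2/H^2$, the latter taken on the original flow. Then $\beta < \frac{1}{n-2} < \frac{3}{n+2}$, and $f := \beta H^2 - |A|^2$ is nonnegative on every limit. Using the standard inequality $|\nabla A|^2 \geq \frac{3}{n+2}|\nabla H|^2$, we find on a limit flow
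\[
(\partial_t - \Delta)f = 2|A|^2f + 2|\nabla A|^2 - 2\beta|\nabla H|^2 \geq 2\big(1 - \tfrac{n+2}{3}\beta\big)|\nabla A|^2.
\]
Suppose $f$ vanishes at a point of a limit slice $X$. By the strong maximum principle and connectedness, $f = 0$ and $\nabla A = 0$ on $X$. Then $H \equiv 1$, so $g = \hat g$ is complete and $X$ covers $S^k \times \mathbb{R}^{n-k}$, where $\frac1k = \beta$. This forces $k = n-1$, and the covering is trivial. If $\beta$ were larger than $\frac{1}{n-1}$, a blow-up sequence realizing the $\limsup$ would produce a limit slice with $f(p) = 0$, which we have just seen is impossible. Thus $\beta = \frac{1}{n-1}$.

Finally, the Cauchy--Schwarz inequality gives
\[
0 \leq (n-1)f \leq \lambda_1(2H - n\lambda_1), \qquad H - \lambda_1 - \lambda_2 \leq \sqrt{n-2}\,|A| \leq \sqrt{\tfrac{n-2}{n-1}}\,H.
\]
Since $2H - n\lambda_1 \geq H > 0$, we have $\lambda_1 \geq 0$, and $f = 0$ wherever $\lambda_1 = 0$.
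\end{proof}

We come to the main step.

\begin{proposition}[bounded curvature at time zero]\label{bounded}
On every limit slice $X$, the mean curvature is bounded.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, we may assume that $X$ is a hypersurface of $\mathbb{R}^{n+1}$ with $\lambda_1 > 0$. In this proof we write $F$ for $F_\infty$ and $\hat d$ for the distance of $\hat g$. Put $e := -\nu(p)$ and consider the height function $z := \langle F, e\rangle$. Its Hessian is $-\langle \nu, e\rangle h$, so each of its critical points is a nondegenerate local minimum or maximum. In particular $p$ is a local minimum.

\underline{Strategy of proof:} We sweep out $X$ by the level sets of $z$, starting at $p$. If the sweep breaks down, or if $H$ is unbounded, we find a sequence of necks. Their axes cannot be horizontal, because the normal keeps turning upwards. They cannot be inclined either, because then the width of the level sets would become small together with its derivative, whereas it is concave.

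\underline{Step 1:} We set up the sweep. For $a > 0$, let $D_a$ be the component of $\{z \leq a\}$ containing $p$. Let $b \in (0,\infty]$ be the supremum of those $a$ for which $D_a$ is compact and contains no critical point other than $p$, and set $D := \bigcup_{a < b}D_a$. The downward gradient flow of $z$ carries every point of $D$ to $p$. Hence $z \geq 0$ on $D$, and for $0 < a < b$ we have $D_a = D \cap \{z \leq a\}$, while $\Sigma_a := D \cap \{z = a\}$ is diffeomorphic to $S^{n-1}$. The set $D$ is a component of $\{z < b\}$. In particular:
\begin{equation}\label{descend}
\text{a path which starts at } x \in D \text{ and satisfies } z \leq z(x) \text{ remains in } D.
\end{equation}

On $D \setminus \{p\}$, write
\[
\nu = \sin\theta\;\omega - \cos\theta\;e, \qquad \theta \in (0,\pi), \quad \omega \in S^{n-1} \subset e^\perp.
\]
As a hypersurface of a horizontal hyperplane, $\Sigma_a$ has Gauss map $\omega$ and second fundamental form $h/\sin\theta > 0$. So $\omega : \Sigma_a \to S^{n-1}$ is a covering, hence a diffeomorphism. Let $\omega \mapsto \gamma_\omega(a)$ be its inverse. The smooth curves $a \mapsto \gamma_\omega(a)$, which we call \textit{meridians}, issue from $p$ and fill $D \setminus \{p\}$. Define
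\[
m_\omega(a) := \langle F(\gamma_\omega(a)), \omega\rangle = \max_{\Sigma_a}\,\langle F, \omega\rangle.
\]
Along a meridian we have $\langle F', e\rangle = 1$, $\langle F', \nu\rangle = 0$ and $\nu' = \theta'(\cos\theta\;\omega + \sin\theta\;e)$. Therefore
\[
m_\omega' = \cot\theta, \qquad 0 < h(\gamma_\omega', \gamma_\omega') = \langle \nu', F'\rangle = \frac{\theta'}{\sin\theta}.
\]
Thus $\theta$ increases along each meridian. Fixing $a_0 \in (0,b)$ and $\omega_0 \in S^{n-1}$, we draw three conclusions.
\begin{enumerate}
\item[(i)] Along each meridian, $\int \lambda_1\,ds \leq \int |\nu'|\,da \leq \pi$, where $s$ is arc length for $g$.
\item[(ii)] On $D \setminus D_{a_0}$, we have $\theta \geq \min_{\Sigma_{a_0}}\theta > 0$.
\item[(iii)] The width $W := m_{\omega_0} + m_{-\omega_0}$ is positive and concave on $(0,b)$, and
\[
W'(a) = \cot\theta(\gamma_{\omega_0}(a)) + \cot\theta(\gamma_{-\omega_0}(a)).
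\]
\end{enumerate}

\underline{Step 2:} We show that, if $H$ is unbounded, then one of the following holds:
\begin{enumerate}
\item[(A)] $b = \infty$ and $H$ is unbounded on $D$;
\item[(B)] $b < \infty$ and $D$ is not relatively compact in $X$.
\end{enumerate}
If $b = \infty$, then $D = X$ and (A) holds. So suppose that $b < \infty$ and $\overline D$ is compact. The boundary $\partial D \subset \{z = b\}$ must contain a critical point $p'$. Otherwise the upward gradient flow would show that $D_a$ is compact and has no new critical points for some $a > b$. Being a limit of lower points, $p'$ is a local maximum. A punctured Morse ball around $p'$ is connected, lies in $\{z < b\}$ and meets $D$, so it lies in $D$. As $\Sigma_a$ is connected, the level spheres in this ball are the $\Sigma_a$ with $a$ near $b$. Thus $D \cup \{p'\}$ is compact and open, so $X$ is compact and $H$ is bounded.

It remains to derive a contradiction from (A) and from (B).

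\underline{Step 3:} We find necks. In case (A), choose $y_i \in D$ with $H(y_i) \to \infty$ and put $L_i := \frac{1}{2\eta}\log H(y_i)$. In case (B), completeness of $\hat g$ lets us choose $y_i \in D$ with $L_i := \frac12\hat d(p,y_i) \to \infty$. In both cases $\hat d(p,y_i) \geq 2L_i$, so we can follow the meridian through $y_i$ downwards for $\hat g$-length $L_i$. The length element of $\hat g$ is $H\,ds$. Hence by (i) this arc contains a point $x_i$ with
\[
\frac{\lambda_1}{H}(x_i) \leq \frac{\pi}{L_i} \to 0, \qquad \hat d(p,x_i) \geq L_i \to \infty.
\]
Put $r_i := H(x_i)^{-1}$ and $a_i := z(x_i)$. In case (A) we have $\log H(x_i) \geq \eta L_i$, so $r_i \to 0$.

By Lemmas \ref{compact}(b) and \ref{local}, a subsequence of the rescalings of $X$ at $x_i$ converges to a round cylinder $Z \subset \mathbb{R}^{n+1}$ through the origin. That is, there are embeddings $\psi_i$ of an exhaustion of $Z$ into $X$, with $\psi_i(0) = x_i$, such that $r_i^{-1}(F \circ \psi_i - F(x_i))$ converges in $C^\infty_{\mathrm{loc}}$ to the inclusion of $Z$. In particular, $\nu \circ \psi_i$ converges to the outward normal of $Z$, and
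\[
z_i := r_i^{-1}(z \circ \psi_i - a_i) \longrightarrow z_\infty := \langle \,\cdot\,, e\rangle|_Z.
\]
The image under $\psi_i$ of a compact subset of $Z$ stays at bounded $\hat g$-distance from $x_i$. It is therefore disjoint from the compact set $D_{a_0}$ when $i$ is large. In particular, $a_i > a_0$.

\underline{Step 4:} Suppose the axis of $Z$ is orthogonal to $e$. The cross-sectional sphere of $Z$ through $0$ then contains a point $q$ where the normal is $-e$. Let $\Gamma$ be a great circle of this sphere through $0$ and $q$. On $\Gamma$, the function $z_\infty$ has exactly two critical points, both nondegenerate, and its minimum is at $q$. For large $i$, the function $z_i|_\Gamma$ also has exactly two critical points, with minimum at a point $q_i \to q$. So $z_i$ is nonincreasing along an arc of $\Gamma$ from $0$ to $q_i$. By \eqref{descend}, $\psi_i(q_i) \in D \setminus D_{a_0}$. But $\nu(\psi_i(q_i)) \to -e$, which contradicts (ii).

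\underline{Step 5:} Suppose the axis of $Z$ is not orthogonal to $e$. Then $z_\infty$ has no critical points, and $E := \{z_\infty = 0\}$ is an ellipsoid. For large $i$, the set $\{z_i = 0\}$ has a compact component $E_i \ni 0$, and $E_i \to E$ smoothly. By \eqref{descend}, we have $\psi_i(E_i) \subset \Sigma_{a_i}$. Equality holds, since both are closed connected manifolds of dimension $n-1$.

It follows that $W(a_i) = O(r_i)$. It also follows that the points $\psi_i^{-1}(\gamma_{\pm\omega_0}(a_i))$ converge to the points of $E$ with outward normals $\pm\omega_0$. Reflection through the center of $E$ preserves $Z$ and interchanges these two points, so the normals of $Z$ there are opposite. The corresponding angles $\theta$ lie in $(0,\pi)$ and add up to $\pi$. By (iii), we obtain
\[
W(a_i) = O(r_i), \qquad W'(a_i) \to 0.
\]

In case (A), $W$ is positive and concave on $(0,\infty)$, hence nondecreasing. This gives $0 < W(a_0) \leq W(a_i) \to 0$, a contradiction.

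In case (B), given $L > 0$, consider the straight segment in $Z$ from $0$ to a point where $z_\infty = -2L$. For large $i$, the function $z_i$ decreases along it by at least $L$, and by \eqref{descend} its image lies in $D$. Since $0 \leq z < b$ on $D$, we get $Lr_i \leq b$. Thus $r_i \to 0$ in this case too, and concavity gives
\[
0 < W(a_0) \leq W(a_i) + b\,|W'(a_i)| \to 0.
\]
This contradiction completes the proof.
\end{proof}

Since $\hat g = H^2g$ is complete and $H$ is bounded, $g$ is complete. So for each $\rho$, the set $\phi_j(B_g(p,\rho+1))$ contains $B_{g_j(0)}(p_j,\rho)$ once $j$ is large. Together with Sacksteder's theorem, this gives:

\begin{corollary}[long-range curvature control]\label{long}
Every limit slice is properly embedded as the boundary of a convex set. Along the subsequence defining it, there is a constant $\Lambda$ such that, for every $\rho > 0$, we have $H_j(\cdot,0) \leq \Lambda$ on $B_{g_j(0)}(p_j,\rho)$ for all large $j$.
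\end{corollary}

The constant $\Lambda$ depends on the sequence but not on $\rho$. This is what allows us to go backwards in time.

\begin{lemma}[the limit is ancient]\label{ancient}
A further subsequence of $F_j(\phi_j(\cdot),\cdot)$ converges in $C^\infty_{\mathrm{loc}}$ to a limit flow $F_\infty : X \times (-\infty,0] \to \mathbb{R}^N$, whose curvature is bounded on $X \times [-\tau,0]$ for every $\tau > 0$.
\end{lemma}

\begin{proof}
Let $X_k$ be the closed $\hat g$-ball of radius $k$ around $p$, and let
\[
\mu_{j,k}(\tau) := \min\big\{H_j(\phi_j(x),t)^{-2} : x \in X_k,\; -\tau \leq t \leq 0\big\} \in (0,1].
\]
By \eqref{first}, these functions are $\eta$-Lipschitz in $\tau$. Passing to a subsequence, we may assume that they converge as $j \to \infty$ for every $k$ and $\tau$. The function $\mu := \inf_k\lim_j\mu_{j,k}$ is continuous and does not change if we pass to further subsequences. By Proposition \ref{bounded}, $\mu(0) > 0$. In view of Lemma \ref{compact}(a), it suffices to show that $\mu$ never vanishes.

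Suppose that $\tau_\ast > 0$ is its first zero. Along a subsequence we obtain a limit flow on $X \times (-\tau_\ast,0]$, with $H^{-2} \geq \mu(\tau) > 0$ on $X \times [-\tau,0]$ for each $\tau < \tau_\ast$.

\underline{Step 1:} We find one point with controlled curvature at time $-\tau_\ast$. Choose $s_1 \in (-\tau_\ast,0)$ with $\eta(s_1 + \tau_\ast) \leq \frac18$. For $\varepsilon > 0$, consider the function
\[
w := H + \varepsilon\big(|F_\infty|^2 + 2nt\big) \quad \text{on } X \times [s_1,0].
\]
It tends to infinity at infinity, because $F_\infty(\cdot,0)$ is proper and the speed is bounded. Since $(\partial_t - \Delta)w = |A|^2H > 0$, its minimum is attained at $t = s_1$. As $w(p,0) = 1$, letting $\varepsilon \to 0$ gives $\inf_X H(\cdot,s_1) \leq 1$. Pick $q \in X$ with $H(q,s_1) < 2$, and put $q_j := \phi_j(q)$. By \eqref{first}, for large $j$,
\[
\tfrac18 \leq H_j(q_j,-\tau_\ast)^{-2} \leq H(q,s_1)^{-2} + 1.
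\]

\underline{Step 2:} We spread this bound over $X$. By Step 1, the points $(q_j, t_j - Q_j^{-2}\tau_\ast)$ form a blow-up sequence, with curvatures comparable to $Q_j$. We apply Corollary \ref{long} to it. After passing to a subsequence, there is a constant $\Lambda$ such that, for every $\rho$ and all large $j$,
\[
H_j(\cdot,-\tau_\ast) \leq \Lambda \quad \text{on } B_j(\rho) := B_{g_j(-\tau_\ast)}(q_j,\rho).
\]
Choose $s_2 \in (-\tau_\ast,0)$ with $\eta(s_2 + \tau_\ast) \leq \frac34\Lambda^{-2}$. Then \eqref{first} gives $H_j \leq 2\Lambda$ on $B_j(\rho) \times [-\tau_\ast,s_2]$. Since $\partial_tg = -2Hh$, it follows that $g_j(-\tau_\ast) \leq C^2g_j(s_2)$ on $B_j(\rho)$, with $C$ independent of $\rho$ and $j$.

Now fix $k$. The flows converge at time $s_2$, so there is a number $\ell$ such that, for large $j$, each point of $\phi_j(X_k)$ is joined to $q_j$ by a path of $g_j(s_2)$-length less than $\ell$. Taking $\rho = C\ell$ above, we see that such a path cannot leave $B_j(C\ell)$. Hence $H_j \leq 2\Lambda$ on $\phi_j(X_k) \times [-\tau_\ast,s_2]$ for large $j$. As $k$ is arbitrary,
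\[
\mu(\tau_\ast) \geq \min\big\{\mu(-s_2),\,(2\Lambda)^{-2}\big\} > 0,
\]
which is a contradiction.
\end{proof}

Only noncollapsing remains. For convex ancient solutions, this property is studied in \cite{Naf19} and \cite{BLL21}. The case we need can be checked on a single time slice.

\begin{lemma}[noncollapsing]\label{noncollapsed}
Let $\Omega \subset \mathbb{R}^{n+1}$ be a closed convex set with smooth boundary satisfying $H > 0$ and $|\nabla A| \leq \eta H^2$. Then $\partial\Omega$ is touched at each point by an interior and an exterior ball of radius $\alpha/H$, where $\alpha = \alpha(n,\eta) > 0$.
\end{lemma}

\begin{proof}
Exterior balls exist by convexity. Scale so that $H = 1$ at the given point. Choose coordinates $(y,s) \in \mathbb{R}^n \times \mathbb{R}$ centered there, such that $\Omega \subset \{s \geq 0\}$ and the first coordinate vector $e_1$ is a principal direction for $\lambda_n \geq \frac1n$. By the gradient estimate, there is $\rho = \rho(n,\eta) \in (0,1)$ such that $\partial\Omega$ contains the graph of a function $u$ over $\{|y| \leq 2\rho\}$ with
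\[
0 \leq u(y) \leq |y|^2, \qquad \partial_1\partial_1u \geq \tfrac{1}{2n}.
\]
For $|y| \leq \rho$, the midpoint of the two points of the graph over $y \pm \rho e_1$ lies in $\Omega$, and its height is at least $u(y) + \frac{\rho^2}{4n}$. So $\Omega$ contains the set $\{(y,s) : |y|^2 \leq s \leq \frac{\rho^2}{4n}\}$. This set contains the ball of radius $\alpha := \frac{\rho^2}{8n}$ centered at $(0,\alpha)$.
\end{proof}

We can now finish. If Theorem \ref{main} fails for some $\varepsilon_0$ and $K_0$, there is a blow-up sequence at none of whose points the conclusion holds. Let $F_\infty$ be the ancient limit flow given by Lemma \ref{ancient}. It is complete at time zero, and hence at all times, since its curvature is bounded on compact time intervals. By Lemma \ref{local}, it lies in an affine $(n+1)$-plane and is nonflat, weakly convex and uniformly two-convex. Each time slice bounds a convex set by Sacksteder's theorem, so the flow is noncollapsed by Lemma \ref{noncollapsed}. Thus $F_\infty$ is an ancient model solution.

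Let $V \subset X$ be a smooth relatively compact domain containing $B_g(p,K_0+1)$. For large $j$, the requirements of Definition \ref{close} are met at $(p_j,t_j)$ by $\Phi = \phi_j|_V$ and $\bar F = F_\infty + Q_jF(p_j,t_j)$. This contradicts the choice of the sequence and proves Theorem \ref{main}. \qed

\section{Appendix: Compactness in the Conformal Metric}

Here we prove Lemma \ref{compact}. We use the Cheeger--Gromov theorem in the following form \cite[Theorem 2.3]{Ham95}. Consider a sequence of complete connected pointed Riemannian $n$-manifolds with uniform bounds on the curvature and each of its covariant derivatives, and a uniform lower bound on the injectivity radius. Then a subsequence converges smoothly, in the pointed sense, to a complete manifold.

\medskip
\noindent \textbf{Proof of Lemma \ref{compact}.}
Set $\hat g_j := H_j^2g_j(0)$, and note that this metric is unchanged by rescaling the immersion. Given $x \in M$, rescale $F_j(\cdot,0)$ so that $H(x) = 1$. By \eqref{first}, we have $\frac12 \leq H \leq 2$ within intrinsic distance $\frac{1}{2\eta}$ of $x$. By \eqref{higher}, a neighborhood of $x$ is therefore a graph over a ball of fixed radius in the tangent space, with bounds on all derivatives that are independent of $x$ and $j$. In these charts we see that $\hat g_j$ satisfies the hypotheses of the Cheeger--Gromov theorem. We also see that, with norms and derivatives taken with respect to $\hat g_j$,
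\[
|\hat\nabla^k\log H_j| \leq C_k', \qquad |\hat\nabla^kF_j| \leq C_k'H_j^{-1} \qquad (k \geq 1).
\]

Applying the theorem to the component of $M$ containing $p_j$, we obtain $(X,\hat g,p)$ and the maps $\phi_j$. Since $\log H_j$ and $F_j$ vanish at $(p_j,0)$, their pullbacks are locally bounded in every $C^k$ norm. So along a subsequence they converge to smooth limits $\log H$ and $F_\infty$. The tensor induced by $F_\infty$ is $g = H^{-2}\hat g$. Thus $F_\infty$ is an immersion, its mean curvature is $H > 0$, and $H^2g = \hat g$ is complete.

For (a), we work on a compact subset of $V$ and pull everything back by $\phi_j$. By \eqref{higher}, each $|\nabla^kA_j|$ is uniformly bounded for $t \in [-\tau,0]$. We integrate $\partial_tg_j = -2\langle \vec H_j, A_j\rangle$ and its spatial derivatives from time zero, as in \cite[Lemma 2.4]{Ham95}. This shows that the metrics $g_j(t)$ are uniformly equivalent to $g$, and that all their derivatives with respect to $g$ are uniformly bounded. The equations $\nabla^2F_j = A_j$ and $\partial_tF_j = \vec H_j$ then bound all spacetime derivatives of $F_j$, and the Arzel\`a--Ascoli theorem applies. The limit has $H > 0$, because $H_j(x,t)^{-2} \leq H_j(x,0)^{-2} + \eta\tau$.

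For (b), compare the rescaling of $F_\infty$ at $x_i$ with the rescaling of $F_j(\phi_j(\cdot),0)$ at $x_i$, each normalized to have $H(x_i) = 1$. Choose $j = j(i)$ so large that they are $\frac1i$-close in $C^i$, with respect to $\hat g$, on the $\hat g$-ball of radius $i$ around $x_i$, and so that $H(\phi_j(x_i),t_j) \geq i$ on the original flow. Then $(\phi_{j(i)}(x_i), t_{j(i)})$ is a blow-up sequence. Any limit slice of it is also a limit of the rescalings of $F_\infty$ at $x_i$. \qed

\end{document}
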